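# Context-bounded refinement with unboundedly many threads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Context-bounded safety of concurrent recursive programs is decidable even when threads are created dynamically. Refinement of a Dyck specification, which expresses properties such as correct reference counting, has been decided only under one of two restrictions: (i) the number of threads is fixed, or (ii) threads are never interrupted. Baumann, Ganardi, Majumdar, Thinniyam and Zetzsche (ICALP 2023) asked what happens when both are dropped.

We show that the problem is then 2EXPSPACE-complete, for every bound $K\ge1$ on the number of interruptions per thread. This is also the complexity of safety. The result extends to every specification given by a graph monoid, which covers stacks, counters, graph groups and their combinations.

The proof adapts an idea of Sağlam and Zetzsche for viability games: let illegal instructions execute, and use the fact that stored data must cancel along a short continuation. It also yields a structural result. If all traces of a program are trivial in a group, then the values of their prefixes form an effectively rational subset of that group.

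## 1 Introduction

Context bounding [14] is a standard way to make the analysis of concurrent recursive programs decidable. One explores only executions in which each thread is interrupted at most $K$ times. For safety, the resulting problem is well understood. With dynamic thread creation, it is 2EXPSPACE-complete for every $K\ge1$ [2, 5].

Much less is known about specifications that need unbounded memory. These arise whenever a program must release what it has acquired, or close what it has opened.

**Dyck specifications.** The basic such specification is the Dyck language of well-bracketed words. A program *refines* it if all of its traces are well bracketed. Baumann, Ganardi, Majumdar, Thinniyam and Zetzsche proved that refinement is coNP-complete for context-bounded programs with a fixed set of threads [4]. They also proved it EXPSPACE-complete for asynchronous programs, whose dynamically spawned threads run atomically [3].

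**Towards interruptible threads.** The introduction of [3] leaves the common generalization open: *Can Dyck refinement be decided when threads are spawned dynamically and each may be interrupted a fixed number of times?*

The obstacle is that an interrupted thread remembers on its stack what it has emitted. Its later output is correlated with its earlier output, and both are correlated with the number of threads it spawns. Unboundedly many threads can hold such information at once. The algorithms in [2, 3] replace each thread by a finite automaton, which loses these correlations.

**Short continuations.** Our starting point is the work of Sağlam and Zetzsche on viability games [16]. They allow illegal storage instructions to be executed and treat legality as a separate requirement. Their algorithm for stacks of group elements rests on the following observation [16, Section 7]. If a test for the identity can be forced, it can be forced quickly. Only elements that cancel within this short time need to be tracked.

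In refinement, the test is the end of the trace. Whenever a program can reach its final state, it can do so quickly. In a correct program, the value of the trace so far is therefore the inverse of the value of a short continuation. More generally, we may change an execution before a given point, or after it, without changing the value at that point. We use this freedom to remove the correlations from all but a few threads.

**Main results.** We answer the question of [3]: context-bounded refinement is 2EXPSPACE-complete for each $K\geq1$. We prove this for all specifications in the framework of graph monoids [19], with the graph as part of the input. The central step is the construction of a finite automaton that describes the values of all prefixes of traces.

**Related work.** Dyck inclusion is in polynomial time for context-free languages [18] and for two-copy tree-to-word transducers [12]. Context bounds for graph monoids are studied in [13]. There the monoid is the storage of the system, whereas here it is the specification and its use is unrestricted.

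Several of our tools are known. Testing a regular language against a word problem by comparing short completions goes back to Anisimov and Seifert [1]. A version for counter systems and the group $\mathbb Z$ appears in [3]. Treating pumpable spawns as unlimited is a form of the downward closures in [2]. We compute spans of tree values as in Seidl's equivalence test [17], and we bound chains of modules as Buna-Marginean, Cheval, Shirmohammadi and Worrell do [8]. Gathering spawns in a few threads resembles the token shifting of [6], where no output has to be preserved.

**Outline.** Section 2 illustrates the problem. Sections 3 and 4 give the definitions, and Section 5 states the results. Section 6 derives the complexity bound from its ingredients, which are proved in Sections 7–10.

## 2 The case of brackets

Think of $a,b$ as opening brackets and of $\bar a,\bar b$ as their closing partners. A well-bracketed word is trivial in the free group on $a,b$. The converse fails, as $a\bar b b\bar a$ shows. So there are two things to check: each trace must be trivial in the group, and each prefix must evaluate to a legal stack of open brackets.

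**Example: A relay.** A main thread spawns arbitrarily many workers. The global state holds a lock and two slots. In its first context, a worker takes a slot, emits $a^m$ for some $m$, and pushes $m$ symbols. In its second context, it pops them, emits $\bar a^m$, and frees the slot. Both contexts run under the lock, and the final state requires both slots to be free. A typical trace begins with
$$a^{m_1}\,a^{m_2}\,\bar a^{m_1}\,a^{m_3}\,\bar a^{m_2}\,a^{m_4}\,\bar a^{m_3}\cdots.$$
This program is correct. Since its threads are interrupted and unbounded in number, neither [3] nor [4] applies. If workers may also use $b$, then $ab\bar a\bar b$ becomes a trace.

**Example: Spawns are not free.** In its first context, a thread emits one $a$ for each helper it spawns. In its second context, it closes these brackets. In between, the global state requires five helpers to run, and the fifth emits $\bar a^5a^5$. This program is correct as well. For safety, one could pretend that the thread spawns any number of helpers at no cost. All traces would remain trivial in the group, but the illegal trace $\bar a^5a^5$ would appear.

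## 3 Preliminaries

**Graph monoids.** Let $\Gamma=(V,E)$ be a finite undirected graph, with loops allowed, and let $\Sigma=V\cup\bar V$. Let $\equiv_\Gamma$ be the least congruence on $\Sigma^*$ such that

- $a\bar a\equiv_\Gamma\varepsilon$ for all $a\in V$, and
- $xy\equiv_\Gamma yx$ whenever $x\in\{a,\bar a\}$, $y\in\{b,\bar b\}$, and $a,b$ are adjacent. Here $a=b$ is allowed if $a$ has a loop.

The specification given by $\Gamma$ is $\mathsf{Id}_\Gamma=\{w\mid w\equiv_\Gamma\varepsilon\}$. An edgeless graph gives a Dyck language. A loop-free clique gives independent counters that stay non-negative and end at zero. Other graphs give several stacks, stacks of counters, or stacks of group elements [16, 19].

**Graph groups.** Adding the relations $\bar aa=\varepsilon$ yields the *graph group* $G_\Gamma$. We use two standard facts.

**(G1)** Each word can be turned into a shortest word of the same value by swapping neighbouring letters of distinct adjacent vertices and deleting factors $a\bar a$ and $\bar aa$. Two shortest words of the same value differ only by swaps [9].

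**(G2)** There is a faithful representation $\rho\colon G_\Gamma\to\mathrm{GL}_e(\mathbb Z)$ with $e=2|V|$, whose generator matrices are computable in polynomial time. It is obtained by embedding $G_\Gamma$ in a right-angled Coxeter group and applying the Tits representation [10, 11].

**Counter systems.** A *counter system* has $N$ control states, some of them final, and $d$ counters ranging over $\mathbb N_\omega=\mathbb N\cup\{\omega\}$. It has a given initial configuration. A transition removes at most one token from each counter, then adds a vector in $\mathbb N_\omega^d$ and emits a word. Put
$$b=(2N)^{(d+1)!},\qquad b'=(2(N+b+1))^{(d+1)!}.$$
The following is Rackoff's argument [15], in the form we need.

**Lemma 3.1.**

(a) If a final state is reachable from a configuration, then it is reachable in at most $b$ steps.

(b) For each reachable configuration $c$, some $c'$ with the same control state is reachable in at most $b'$ steps, such that every sequence of at most $b+1$ transitions enabled in $c$ is enabled in $c'$.

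*Proof.* (a) Suppose that only $i$ counters must stay non-negative. We show by induction that $(2N)^{(i+1)!}$ steps suffice. This is clear for $i=0$. Let $f=(2N)^{i!}$, and follow a path until it ends or one of the $i$ counters is at least $f$. Removing cycles shortens this part to at most $Nf^i$ steps. In the second case, continue with a path of at most $f$ steps that respects the other $i-1$ counters. It cannot exhaust the large counter. Finally, $Nf^i+f\le(2N)^{(i+1)!}$.

(b) At the control state of $c$, attach a chain of $b+1$ new states that removes $\min(c(i),b+1)$ tokens from each counter $i$. Make its end the only final state and apply (a). ∎

## 4 Context-bounded refinement

**Programs.** We use the dynamic networks of concurrent pushdown systems of [5], with output. A *program* $\mathcal P=(Q,T,\Delta,q_0,t_0,q_f)$ has global states $Q$, stack symbols $T$, and rules
$$(p,t)\xrightarrow{y}(q,w),\qquad y\in\Sigma\cup T\cup\{\varepsilon\},\quad w\in T^{\le2}.$$
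In global state $p$, a thread with top symbol $t$ may use this rule to replace $t$ by $w$ and set the global state to $q$. If $y\in\Sigma$, the move emits $y$. If $y\in T$, it spawns a thread with stack $y$, and we call $y$ the *name* of that thread.

An *execution* starts in $q_0$ with one thread named $t_0$ and ends in $q_f$. Its *trace* is the emitted word. It is *$K$-bounded* if it can be divided into blocks of consecutive moves, called *contexts*, such that each context belongs to one thread and each thread has at most $K+1$ contexts. Let $L_K(\mathcal P)$ be the set of traces of $K$-bounded executions.

**Decision problem.** *Context-bounded refinement* is the following problem.

- **Given:** A graph $\Gamma$, a program $\mathcal P$, and $K$ in unary.
- **Question:** Is $L_K(\mathcal P)\subseteq\mathsf{Id}_\Gamma$?

**Remark 4.1.** Our upper bound uses only that threads have context-free behaviour and need not be resumed. It applies equally to programs with explicit rules for interruption and resumption, as in [6].

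## 5 Main results

**Main Theorem 5.1.** *Context-bounded refinement is 2EXPSPACE-complete. Hardness holds for every fixed $K\ge1$ and every fixed graph with at least one vertex.*

The second result concerns arbitrary groups. Write $\mathrm{Pref}(L)$ for the set of prefixes of words in $L$.

**Main Theorem 5.2.** *Given $\mathcal P$ and $K$ in unary, one can construct a finite automaton $\mathcal A$ with triply exponentially many states and the following property. For every group $G$ and every morphism $h\colon\Sigma^*\to G$ with $h(L_K(\mathcal P))\subseteq\{1\}$,*
$$h(L(\mathcal A))=h(\mathrm{Pref}(L_K(\mathcal P))).$$
*The initial state, final states and transitions of $\mathcal A$ can be recognized in doubly exponential space.*

**Discussion: The cost of the specification.** By Main Theorem 5.1, a Dyck specification has the same complexity as safety. The choice of graph does not matter either. In contrast, viability games are undecidable for many graphs [16].

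**Discussion: Regular sets of stacks.** The reduced words of a rational subset of a free group form an effectively regular language [7]. Hence, if a program refines a Dyck language, the stacks of open brackets occurring along its traces form an effectively regular set. In particular, one can decide whether a correctly maintained reference count is bounded.

Both theorems rely on traces being trivial in the group. We do not treat inclusion in $\mathrm{Pref}(\mathsf{Id}_\Gamma)$. For vector addition systems and one bracket pair, that problem is already as hard as reachability [3].

## 6 Proof overview and key ingredients

We first test whether all traces are trivial in the group.

**Theorem 6.1.** *Whether all words of $L_K(\mathcal P)$ have value $1$ in $G_\Gamma$ is decidable in doubly exponential space.*

Next, we express legality through group values. In Section 10, we define a set of *integral* elements of $G_\Gamma$ and prove the following two statements.

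**Theorem 6.2.** *A word belongs to $\mathsf{Id}_\Gamma$ if and only if it has value $1$ and all its prefixes have integral values.*

**Theorem 6.3.** *Whether an $M$-state automaton accepts a word of non-integral value is decidable nondeterministically in space polynomial in $\log M$ and $|\Gamma|$, plus the space needed to recognize its states and transitions.*

*Proof of Main Theorem 5.1.* Apply Theorem 6.1, and reject if some trace has a value other than $1$. Otherwise, by Theorem 6.2 and Main Theorem 5.2, refinement holds exactly if all words of $L(\mathcal A)$ have integral values. Theorem 6.3 and Savitch's theorem decide this in doubly exponential space.

For hardness, reachability of a global state is 2EXPSPACE-hard for each fixed $K\ge1$ [5]. Take an instance without output, and add an initial move that emits some $a\in V$. The trace language is $\{a\}$ if the state is reachable and empty otherwise. Since $a\notin\mathsf{Id}_\Gamma$, refinement holds exactly if the state is unreachable. ∎

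**Key technical ingredients.** First, pumpable spawns may be treated as free when we only ask whether traces are trivial (Section 7). Linear algebra and short continuations then give Theorem 6.1 (Section 8).

Second, free spawns are unsound for prefixes, as Section 2 shows. The problem lies in pumps that emit on both sides of the end of the prefix. We show that such a pump can be moved from one thread to another without changing the value of the prefix (Section 9). This leaves only exponentially many threads with unbounded information.

Third, triangular matrices turn an illegal instruction into a pole of a Laurent polynomial. Poles have short witnesses (Section 10).

## 7 Runs with free spawns

Fix $\mathcal P$ and $K$, and write $L=L_K(\mathcal P)$. Throughout, "exponential" means at most $2^{p}$ for a polynomial $p$ in the input size.

**Marking a position.** We describe executions together with one marked position. Take two copies $Q^-,Q^+$ of $Q$, for use before and after that position, and a new state $\bullet$.

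A *type* consists of a name $t$, a sequence $(p_1,q_1),\dots,(p_k,q_k)$ with $1\le k\le K+1$, and a number $j\in[0,k]$. The first $j$ pairs are over $Q^-$ and the others are over $Q^+$. We also allow *split* types. These have $1\le j<k\le K+2$ and $q_j=p_{j+1}=\bullet$, and are otherwise as before. They describe the thread whose context contains the marked position.

The language of a type consists of the words $u_1\#\cdots\#u_k$ such that a thread named $t$ can successively perform moves labelled $u_i\in(\Sigma\cup T)^*$ from $p_i$ to $q_i$. Its stack is kept between contexts. The symbol $\bullet$ stands for any state, the same at both occurrences.

There are exponentially many types. Each has a context-free grammar of size at most $n$, where $n$ is polynomial. We assume that these grammars have disjoint nonterminals, none of them useless. Their rules are $X\to YZ$ and $X\to y$ with $y\in\Sigma\cup T\cup\{\varepsilon,\#\}$. By counting separators, we may also assume that each $X$ determines the contexts $l(X)\le r(X)$ in which its yield starts and ends.

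A *tree* is a derivation tree with terminal leaves. It is *complete* if its root is a start symbol. A *pump at $X$* is a derivation $X\Rightarrow^+uXv$ with terminal words $u,v$. Neither $u$ nor $v$ contains $\#$.

**Profiles.** For a tree $D$, let $s(D)(t,i)$ be the number of its leaves $t\in T$ in context $i$. Let $\omega_X(t,i)$ be $\omega$ if some pump at $X$ has a leaf $t$ in context $i$, and $0$ otherwise. These vectors are computable in polynomial time. The *profile* of $D$ is
$$\hat s(D)=s(D)+\sum_{X\text{ occurring in }D}\omega_X .$$
The *sort* of $D$ is the pair of its root label and its profile.

**Lemma 7.1.** *Replacing a subtree by one of the same sort preserves the profile. So does inserting or deleting a pump. There are exponentially many sorts, and each contains a tree with at most $2^n$ leaves.*

*Proof.* If $D$ has root $X$ and immediate subtrees $D_1,D_2$, then $\hat s(D)=\omega_X+\hat s(D_1)+\hat s(D_2)$. This gives the first claim.

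Let $\pi$ be a pump at $X$. Its spawn vector is at most $\omega_X$. For each $Y$ in $\pi$, we have $\omega_Y\le\omega_X$, since a pump at $Y$ can be inserted into $\pi$. Hence the contribution of $\pi$ is absorbed by $\omega_X$.

Deleting all pumps leaves at most $2^n$ leaves. Thus the finite entries of a profile are at most $2^n$, and there are polynomially many entries. ∎

**Runs.** A *schedule* consists of finitely many threads $x$, each carrying a complete tree $D_x$, and a sequence of *steps* $(x,i)$. The steps of $x$ execute a nonempty initial part of its contexts, in order. The state pairs of all steps must form a path from $q_0^-$ to $q_f^+$. The schedule is *full* if every thread executes all its contexts.

The path visits $\bullet$ exactly once, between two consecutive steps of the same thread. The letters of $\Sigma$ emitted before this point form the *past*, and the remaining ones form the *future*.

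A *supply* $\sigma$ assigns a vector over $\mathbb N_\omega$ to each complete tree. To check a schedule against $\sigma$, start with one token $t_0$. A step $(x,1)$ first consumes a token with the name of $x$. Every step $(x,i)$ then adds $\sigma(D_x)(t,i)$ tokens of each name $t$. The schedule is *$\sigma$-feasible* if no token is ever missing.

We call $s$-feasible schedules *real runs*, and $\hat s$-feasible schedules *loose runs*. Real runs are loose. The traces of real runs form $L$, and their pasts form $\mathrm{Pref}(L)$. Every prefix is the past of a full real run, since we can give each thread the type that records exactly its executed contexts.

**Lemma 7.2.** *Let $h\colon\Sigma^*\to G$ be a morphism into a group, with $h(L)\subseteq\{1\}$. Then every loose run has value $1$. Consequently:*

$(\star)$ *If two loose runs have the same past or the same future, then their pasts have equal values, and so do their futures.*

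*Proof.* Take a loose run with $m$ steps. For each thread and each $\omega$-entry of its profile, choose a pump at a node of its tree that spawns in that entry. Insert $n_i$ consecutive copies of the $i$-th chosen pump. If all $n_i\ge m$, we obtain a real run, which has value $1$.

As a function of a single $n_i$, the value has the form $\alpha g^{n_i}\beta g'^{\,n_i}\gamma$. Here, a side of the pump in an unexecuted context contributes $1$. If this value is $1$ for both $n_i=m$ and $n_i=m+1$, then $g\beta g'=\beta$. So it is $1$ for every $n_i$. We can thus drop the conditions $n_i\ge m$ one at a time, and finally set all $n_i$ to zero. ∎

**From runs to counters.** Let $\mathcal S$ be a finite set and $\mathcal L$ a finite list of complete trees. Consider the $\sigma$-feasible schedules whose threads carry trees from $\mathcal S$, apart from at most one thread for each entry of $\mathcal L$. These are the accepting runs of a counter system $\mathcal V(\sigma,\mathcal S,\mathcal L)$, with one transition per step.

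Its control state records the global state and the number of contexts executed by each entry of $\mathcal L$. It has one counter per name. It also has one counter per pair $(D,i)$ with $D\in\mathcal S$, which counts the threads with tree $D$ that have executed $i\geq 1$ contexts.

If $\mathcal S$ and $\mathcal L$ have exponential size, then $d$ is exponential and $N$ is doubly exponential. The bounds $b,b'$ of Lemma 3.1 are then triply exponential.

## 8 Inclusion in the word problem

We prove Theorem 6.1. By Lemma 7.2, it suffices to search for a loose run whose value in $G_\Gamma$ is not $1$.

**Ingredient I: Few trees.** For $u\in(\Sigma\cup T)^*$, let $\varphi(u)=(1,\rho(u))$ in the algebra $\mathbb Q\times\mathbb Q^{e\times e}$, ignoring letters from $T$. For a tree $D$ with yield $u_l\#\cdots\#u_r$, put
$$\Phi(D)=\varphi(u_l)\otimes\cdots\otimes\varphi(u_r).$$
This vector has exponential dimension. For a binary rule, it depends bilinearly on the vectors of the two subtrees.

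Build a set $\mathcal R$ of trees by saturation. A candidate is a terminal rule, or a binary rule applied to two trees of $\mathcal R$. Add it if its vector lies outside the span of the vectors of the trees in $\mathcal R$ of the same sort.

There are exponentially many additions. Each at most doubles the largest tree size, up to a constant. So $\mathcal R$ is computable in doubly exponential time. By induction and bilinearity, every $\Phi(D)$ lies in the span belonging to its sort.

**Lemma 8.1.** *If some loose run has value other than $1$, then so does one whose trees all belong to $\mathcal R$.*

*Proof.* Fix the steps and all trees except $D_x$. The matrix $\rho(\text{trace})-I$ is a linear function of $\Phi(D_x)$. The scalar components of $\varphi$ account for the term $I$ and for unexecuted contexts. If this function is nonzero at $\Phi(D_x)$, it is nonzero at some tree in $\mathcal R$ of the same sort. That replacement keeps the run loose. Repeat this for every thread. ∎

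**Ingredient II: Few steps.** The next lemma is our counterpart of the short tests in [16].

**Lemma 8.2.** *If a counter system has an accepting run of value other than $1$ in a group, then it has one with at most $b'+b+1$ steps.*

*Proof.* Let the run use transitions $\tau_1,\dots,\tau_m$ and configurations $c_0,\dots,c_m$. For each $c_i$, choose an accepting continuation $\kappa_i$ of at most $b$ steps, with $\kappa_m$ empty. If $\kappa_0$ has value other than $1$, we are done.

Otherwise, $\kappa_i$ and $\tau_{i+1}\kappa_{i+1}$ have different values for some $i$. By Lemma 3.1(b), both can follow one initial run of at most $b'$ steps. At least one of the two resulting runs has value other than $1$. ∎

**The algorithm.** Let $\mathcal R'$ be the set of complete trees in $\mathcal R$. Guess a run of $\mathcal V(\hat s,\mathcal R',\emptyset)$ of the length given by Lemma 8.2, one step at a time. Counters can be capped at this length, so they need doubly exponential space.

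The emitted word has triply exponential length. Hence the entries of $\rho(\text{trace})-I$ have at most $m$ bits, for a triply exponential $m$. A nonzero integer with $m$ bits is nonzero modulo one of the first $m$ primes. Guess such a prime, which has $O(\log m)$ bits, and multiply the matrices modulo it. Savitch's theorem completes the proof of Theorem 6.1. ∎

## 9 Values of prefixes

We prove Main Theorem 5.2. Fix $h$ with $h(L)\subseteq\{1\}$. The construction will not depend on $h$.

**Spines and side trees.** A nonterminal $X$ is *crossing* if $l(X)\le j<r(X)$, where $j$ is the number of past contexts of its type. If a complete tree has crossing nodes, they form a path from the root to the $j$-th separator. We call this path the *spine*.

The maximal subtrees with non-crossing roots are the *side trees*. A tree without a spine is its own side tree. Each side tree lies entirely in past contexts or entirely in future contexts. Define
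$$\tilde s(D)=\sum_{F\text{ side tree of }D}\hat s(F).$$
Then $s\le\tilde s\le\hat s$. We call $\tilde s$-feasible schedules *tight runs*. In a tight run, only pumps within side trees give free spawns.

Fix one tree with at most $2^n$ leaves in each sort. A complete tree is *canonical* if all its side trees are among these representatives.

**Lemma 9.1.** *For each tight run, there is a real run whose past has the same value. For each full real run, there is a full tight run with canonical trees whose past has the same value.*

*Proof.* For the first claim, insert enough pumps into side trees to provide the tokens promised by their $\omega$-entries. For the second, replace each side tree by its representative. This preserves $\tilde s$.

Each single modification preserves profiles, so all intermediate schedules are loose runs. It also leaves either the past or the future unchanged. Now apply $(\star)$. ∎

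**Key idea: Moving a pump between threads.** Write $H[F]$ for the tree obtained by filling the hole of $H$ with $F$.

**Lemma 9.2.** *Suppose two threads $x,x'$ of a full loose run have trees $H[F]$ and $H'[\pi[F']]$ of the same sort. Suppose $F$ and $F'$ have the same sort, with crossing root $X$, and $\pi$ is a pump at $X$. Suppose also that step $(x,r(X))$ precedes $(x',r(X))$.*

*Then replacing the two trees by $H[\pi[F]]$ and $H'[F']$ gives a loose run whose past has the same value.*

*Proof.* The profiles do not change, so the new run is loose. Let $g$ be the value of the right side of $\pi$.

Temporarily delete $\pi$, and mark the two points where the yields of $F$ and $F'$ end. Both lie in the future, and the point of $x$ comes first. They divide the future into parts with values $\alpha,\zeta,\beta$. The original future has value $\alpha\zeta g\beta$, and the new one has value $\alpha g\zeta\beta$. By Lemma 7.2, it suffices to show $g\zeta=\zeta g$.

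Between the two points, $x$ contributes only letters of $H$. The thread $x'$ contributes only letters of $F'$, because the part of $H'$ to the left of its hole lies in the past. So the middle part is unchanged if *both* threads carry the hybrid tree $H[F']$. By Lemma 7.1, this tree has the same sort as the original trees.

Now give $x$ the tree $H[\pi[F']]$ and give $x'$ the tree $H[F']$. This is a loose run, and its future has value $\alpha'g\zeta\beta'$ for some $\alpha',\beta'$. Exchange the future steps of $x$ and $x'$. Since their types and profiles agree, this is again a loose run. It has the same past, and its future has value $\alpha'\zeta g\beta'$. By $(\star)$, we obtain $g\zeta=\zeta g$. ∎

**Gathering the pumps.** A canonical tree is *short* if its spine has at most $n^2$ nodes. This includes trees without a spine. Let $\mathcal S$ be the set of short trees. It has exponential size, since each spine node involves one rule and at most one of exponentially many representatives.

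**Lemma 9.3.** *For each full tight run with canonical trees, there is another whose past has the same value and in which at most $|\mathcal S|$ threads carry trees outside $\mathcal S$.*

*Proof.* Call a pump between two spine nodes a *loop*. The first occurrences of labels divide a spine into at most $n$ pieces. If the spine has more than $n^2$ nodes, some piece repeats a label. Deleting the corresponding loop preserves the set of spine labels.

Repeating this turns each tree with a spine into a short tree, its *core*. Fix one such sequence of deletions for each thread, and group the threads by core. Members of a class have the same type, profile and set of spine labels. We process the classes one at a time.

*Step 1: Ordering the threads.* Number the members $x_1,x_2,\dots$. For each $i$, reassign the steps in which members execute context $i$, giving the $m$-th such step to $x_m$. This is a schedule, because the $m$-th step with index $i+1$ follows the $m$-th step with index $i$.

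Do this first for past contexts and then for future contexts. Both results are loose runs. By $(\star)$, the value of the past is preserved. Now $x_1$ executes each context before all other members do.

*Step 2: Moving the loops.* Perform the chosen deletions in $x_2,x_3,\dots$. Insert each deleted loop into $x_1$, at a spine node with the appropriate label. The sets of spine labels never change.

We check that Lemma 9.2 applies to each move. Within one tree, subtrees at two spine nodes with label $X$ differ by a pump, so they have the same profile. Inserting or deleting a loop changes the subtree at a surviving node by at most a pump. Hence, for all members and at all times, this profile equals the corresponding profile in the common core. So each move preserves the value of the past.

*Step 3: Tightness.* Fix a context index $i$ and $m\ge1$. Originally, the first $m$ steps of the class with index $i$ supplied the tokens of $m$ cores, plus those of the loops of $m$ members. Now they supply the tokens of $m$ cores, plus those of all loops in the class. Tokens are consumed at the same steps as before. The resulting run is therefore tight.

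Only $x_1$ can still carry a tree outside $\mathcal S$, and there are at most $|\mathcal S|$ classes. ∎

**Shortening the run.** Call the threads with trees outside $\mathcal S$ *long*.

**Lemma 9.4.** *There is a triply exponential $B$, computable from $\mathcal P$ and $K$, such that each element of $h(\mathrm{Pref}(L))$ is the value of the past of a tight run with the following properties. Its trees are canonical. It has at most $B$ steps and at most $|\mathcal S|$ long threads. Each long thread executes all its past contexts.*

*Proof.* Apply Lemmas 9.1 and 9.3, and let $\mathcal L$ list the trees of the long threads. We obtain an accepting run of $\mathcal V(\tilde s,\mathcal S,\mathcal L)$. Let $c$ be its configuration at $\bullet$.

By Lemma 3.1(a), replace the future by a continuation of at most $b$ steps. By Lemma 3.1(b), then replace the past by at most $b'$ steps, keeping this continuation and the control state of $c$. All these runs are tight and hence loose. By $(\star)$, both replacements preserve the value of the past.

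The unchanged control state ensures that the long threads finish their past contexts. Take $B=b+b'$, computed for lists of length $|\mathcal S|$. The values $b,b'$ do not depend on the sizes of the trees in $\mathcal L$. ∎

**Constructing the automaton.** We describe a nondeterministic machine that guesses a run as in Lemma 9.4 and writes its past to an output tape. It first computes the representatives and $\mathcal S$ by enumeration. It then stores the global state, the number of steps, and the counters for names and short trees. All counters are capped at $B$, which is harmless in a run of at most $B$ steps.

For each of at most $|\mathcal S|$ further threads, it stores

- the type and the number of executed contexts,
- the current spine nonterminal,
- the current side tree and a position in it, and
- a vector of spawn counts, indexed by names and contexts and capped at $B$.

The spine of such a thread is guessed from the root downwards while its past contexts are executed. Whenever the machine guesses a rule and a side tree, it adds the profile of that side tree to the vector. A left side tree is then read letter by letter: letters of $\Sigma$ are output, and $\#$ ends a context. A right side tree is discarded.

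At the end of context $i$, the entries with index $i$ are added to the name counters. All side trees contributing to these entries have been guessed by then. Future steps produce no output, so they need only the stored vectors and the types. The machine accepts in $q_f^+$, provided every spine that it has started is complete.

The machine uses doubly exponential space. Let $\mathcal A$ be its configuration graph, with outputs as labels and with $\varepsilon$-transitions allowed. Every accepted word is the past of a tight run, so Lemma 9.1 gives $h(L(\mathcal A))\subseteq h(\mathrm{Pref}(L))$. Lemma 9.4 gives the reverse inclusion. This proves Main Theorem 5.2. ∎

## 10 Detecting illegal instructions

**Integral elements.** Let $a$ be a vertex without a loop. Let $\lambda$ be the endomorphism of $G_\Gamma$ that fixes the neighbours of $a$ and sends all other generators, including $a$, to $1$. On words, $\lambda$ deletes the corresponding letters. With an indeterminate $z$, define
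$$\nu_a(a)=\begin{pmatrix}I&0\\0&zI\end{pmatrix},\qquad
\nu_a(c)=\begin{pmatrix}\rho(\lambda c)&\rho(c)-\rho(\lambda c)\\0&\rho(c)\end{pmatrix}\quad(c\in V\setminus\{a\}).$$
The second formula is multiplicative in $c$, so it also holds for words without $a,\bar a$. A neighbour $c$ of $a$ is sent to $\mathrm{diag}(\rho(c),\rho(c))$, which commutes with $\nu_a(a)$. Hence $\nu_a$ is a representation of $G_\Gamma$ over $\mathbb Z[z,z^{-1}]$.

Call $g\in G_\Gamma$ *integral* if $\nu_a(g)$ has entries in $\mathbb Z[z]$ for every vertex $a$ without a loop.

*Proof of Theorem 6.2.* Words of $\mathsf{Id}_\Gamma$ have value $1$. We show that the defining relations of $\equiv_\Gamma$ preserve the property that all prefixes are integral. Since $\varepsilon$ has this property, this proves one direction.

Fix $a$, and note that $\nu_a(y)$ is polynomial for each letter $y\ne\bar a$. Deleting $c\bar c$ creates no new prefix value. Inserting it after $u$ creates only the value of $uc$, whose matrix is polynomial. Swapping $xy$ after $u$ creates only the value of $uy$. This is harmless if $y\ne\bar a$. If $y=\bar a$, then $x\notin\{a,\bar a\}$, so $\nu_a(uy)=\nu_a(uxy)\nu_a(x)^{-1}$ is polynomial.

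Conversely, let $w$ have value $1$ and integral prefixes. Let $P$ be $\Sigma$ without the letters $\bar a$ of vertices without loops. By (G1), words in $P^*$ with equal group values are $\equiv_\Gamma$-equivalent, since reducing them only cancels letters of looped vertices.

We show by induction that each prefix of $w$ is equivalent to some $v\in P^*$. The only nontrivial case is that the next letter is $\bar a\notin P$. The word $v$ must contain $a$. Otherwise, the lower right block of $\nu_a(v\bar a)$ would be $z^{-1}\rho(v)$.

Write $v=v_1av_2$ with no $a$ in $v_2$. Let $U,R$ be the upper blocks of $\nu_a(v_1)$. Then $U\in\mathrm{GL}_e(\mathbb Z)$, and $R$ is polynomial. The upper right block of $\nu_a(v\bar a)$ is
$$z^{-1}U\bigl(\rho(v_2)-\rho(\lambda v_2)\bigr)+R\,\rho(v_2).$$
Integrality and faithfulness of $\rho$ imply that $v_2$ and $\lambda v_2$ have the same value. Hence $v_2\equiv_\Gamma\lambda v_2$. The latter word commutes with $a$, so $v\bar a\equiv_\Gamma v_1\,\lambda v_2\in P^*$.

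Thus $w$ is equivalent to a word in $P^*$ of value $1$, and therefore to $\varepsilon$. ∎

**Short witnesses.** The next lemma follows the module argument of [8].

**Lemma 10.1.** *Let $f$ be computed by a weighted automaton of dimension $\ell$. Suppose its initial and final vectors are over $\mathbb Z$, and its transition weights lie in $\mathbb Zz^{-1}+\mathbb Z+\mathbb Zz$. If $f(w)$ is polynomial whenever $|w|\le2\ell^2+2\ell$, then $f(w)$ is always polynomial.*

*Proof.* Let $O\subseteq\mathbb Q(z)$ be the discrete valuation ring of functions without a pole at $0$. A Laurent polynomial is polynomial exactly if it belongs to $O$.

The functions $f_u\colon v\mapsto f(uv)$ span a space of dimension $r\le\ell$ over $\mathbb Q(z)$. The forward and backward spaces of the automaton are spanned by words of length less than $\ell$. So there are such words $u_1,\dots,u_r$ and $v_1,\dots,v_r$ with $\det(f(u_iv_j))\ne0$. This determinant is a polynomial of degree at most $2\ell^2$.

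Identify $f_u$ with $(f(uv_j))_j$, which is injective on the span. Let $\Lambda_m$ be the $O$-module generated by the $f_u$ with $|u|\le m$. By assumption,
$$\Lambda_\ell\subseteq\Lambda_{\ell+1}\subseteq\cdots\subseteq\Lambda_{\ell+2\ell^2+1}\subseteq O^r.$$
The length of $O^r/\Lambda_\ell$ is at most the order of the determinant at $0$, and hence at most $2\ell^2$. So $\Lambda_m=\Lambda_{m+1}$ for some $m\le\ell+2\ell^2$.

Appending a letter acts linearly on the functions $f_u$, so $\Lambda_m$ contains all of them. Evaluating at $\varepsilon$ expresses each $f(u)$ as an $O$-combination of values on words of length at most $m$. Thus $f(u)\in O$. ∎

*Proof of Theorem 6.3.* Guess a vertex $a$ without a loop and a matrix position. Map each accepting path of the automaton to that entry of $\nu_a$ on its label. Map all other transition sequences to $0$. This function has a weighted automaton of dimension $\ell=2eM$. By Lemma 10.1, it suffices to guess paths of length at most $2\ell^2+2\ell$.

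For a letter $y$, write
$$\nu_a(y)=\begin{pmatrix}U(y)&R(y)\\0&z^{\delta(y)}W(y)\end{pmatrix},$$
where $U,R,W$ are integer matrices and $\delta(u)=|u|_a-|u|_{\bar a}$. Extend $U$ and $W$ multiplicatively. For $u=y_1\cdots y_m$, the upper right block of $\nu_a(u)$ is
$$\sum_{i=1}^m U(y_1\cdots y_{i-1})\,R(y_i)\,W(y_{i+1}\cdots y_m)\,z^{\delta(y_{i+1}\cdots y_m)}.$$
So $\nu_a(u)$ is not polynomial exactly if $\delta(u)<0$ or this sum has a nonzero coefficient at some $z^c$ with $c<0$.

Guess $\delta(u)$ and $c$, and track $\delta$ along the path, checking the guess at the end. The coefficient at $z^c$ is the upper right block of a product of integer matrices. Its $i$-th factor is $\nu_a(y_i)$ at $z=1$, with $R(y_i)$ replaced by $0$ unless $\delta(y_1\cdots y_i)=\delta(u)-c$.

As in Section 8, compute this product modulo a guessed prime. The prime and the counters have $O(\log M+\log|\Gamma|)$ bits, and the matrices have dimension $4|V|$. ∎

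## References

[1] A. V. Anisimov, F. D. Seifert. Zur algebraischen Charakteristik der durch kontext-freie Sprachen definierten Gruppen. *Elektron. Informationsverarb. Kybernet.* 11, 1975.

[2] M. F. Atig, A. Bouajjani, S. Qadeer. Context-bounded analysis for concurrent programs with dynamic creation of threads. *Log. Methods Comput. Sci.* 7(4), 2011.

[3] P. Baumann, M. Ganardi, R. Majumdar, R. S. Thinniyam, G. Zetzsche. Checking refinement of asynchronous programs against context-free specifications. ICALP 2023. arXiv:2306.13058.

[4] P. Baumann, M. Ganardi, R. Majumdar, R. S. Thinniyam, G. Zetzsche. Context-bounded verification of context-free specifications. POPL 2023.

[5] P. Baumann, R. Majumdar, R. S. Thinniyam, G. Zetzsche. The complexity of bounded context switching with dynamic thread creation. ICALP 2020. arXiv:2011.05825.

[6] P. Baumann, R. Majumdar, R. S. Thinniyam, G. Zetzsche. Context-bounded verification of liveness properties for multithreaded shared-memory programs. POPL 2021. arXiv:2011.04581.

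[7] M. Benois. Parties rationnelles du groupe libre. *C. R. Acad. Sci. Paris* 269, 1969.

[8] A. Buna-Marginean, V. Cheval, M. Shirmohammadi, J. Worrell. On learning polynomial recursive programs. POPL 2024. arXiv:2310.14725.

[9] R. Charney. An introduction to right-angled Artin groups. *Geom. Dedicata* 125, 2007.

[10] M. W. Davis, T. Januszkiewicz. Right-angled Artin groups are commensurable with right-angled Coxeter groups. *J. Pure Appl. Algebra* 153(3), 2000.

[11] T. Hsu, D. T. Wise. On linear and residual properties of graph products. *Michigan Math. J.* 46(2), 1999.

[12] R. Löbel, M. Luttenberger, H. Seidl. On the balancedness of tree-to-word transducers. DLT 2020. arXiv:1911.13054.

[13] R. Meyer, S. Muskalla, G. Zetzsche. Bounded context switching for valence systems. CONCUR 2018.

[14] S. Qadeer, J. Rehof. Context-bounded model checking of concurrent software. TACAS 2005.

[15] C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoret. Comput. Sci.* 6, 1978.

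[16] I. Sağlam, G. Zetzsche. Infinite-state games with energy objectives beyond counters. ICALP 2026. arXiv:2605.05935.

[17] H. Seidl. Deciding equivalence of finite tree automata. *SIAM J. Comput.* 19(3), 1990.

[18] A. Tozawa, Y. Minamide. Complexity results on balanced context-free languages. FoSSaCS 2007.

[19] G. Zetzsche. *Monoids as Storage Mechanisms*. PhD thesis, TU Kaiserslautern, 2016.
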